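\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Graphs with the maximum number of induced copies of a triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Pippenger and Golumbic conjectured that for $k\geq 5$ the iterated blow-ups of a $k$-cycle asymptotically maximise the number of induced $k$-cycles. Cycles are the flag triangulations of dimension one. We prove an exact analogue of the conjecture in every higher dimension. If $H$ is the graph of a flag triangulation of a closed connected $d$-manifold, $d\geq 2$, with $k\geq k_0(d)$ vertices and maximum degree at most $k^{c(d)}$, then for every $n$ the $n$-vertex graphs with the most induced copies of $H$ are precisely the balanced iterated blow-ups of $H$. That is, $H$ is a fractalizer. In particular, almost all 4-connected maximal planar graphs are fractalizers.
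\end{abstract}

\section{Introduction}\label{sec:intro}

How many induced copies of a $k$-vertex graph $H$ can an $n$-vertex graph contain? Pippenger and Golumbic~\cite{PG} asked this in 1975 and gave a general construction. A \emph{blow-up} of $H$ is a graph with a vertex partition into non-empty parts $V_w$, $w\in V(H)$, such that for $u\neq w$ all edges between $V_u$ and $V_w$ are present if $uw\in E(H)$, and none are present otherwise. A \emph{balanced iterated blow-up} of $H$ is either a graph on fewer than $k$ vertices, or a blow-up whose parts differ in size by at most 1 and induce balanced iterated blow-ups of $H$. These graphs contain at least $(1-o(1))n^k/(k^k-k)$ induced copies of $H$. So the \emph{inducibility} of $H$, the limit of its maximum induced density, is at least $k!/(k^k-k)$. A central problem in the area is to decide when this bound is sharp.

\begin{conjecture}[\cite{PG}]\label{conj:PG}
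For $k\geq 5$ the inducibility of $C_k$ is $k!/(k^k-k)$.
\end{conjecture}

Balogh, Hu, Lidick\'y, and Pfender~\cite{BHLP} proved the case $k=5$, and Brandt, Lidick\'y, and Pfender the case $k=6$ (see~\cite{LMP}). Improving on Hefetz and Tyomkyn~\cite{HT}, Kr\'al', Norin, and Volec~\cite{KNV} proved the conjecture up to a factor of 2. Blow-ups of cycles also arise when the host graph must be planar. In that setting Savery~\cite{Savery} found all the large graphs with the most induced 6-cycles. Here we seek an equally complete answer for unrestricted hosts.

Following Fox, Huang, and Lee~\cite{FHL}, call $H$ a \emph{fractalizer} if for every $n$, every $n$-vertex graph with the most induced copies of $H$ is a balanced iterated blow-up of $H$. They showed that almost all graphs are fractalizers, and Yuster~\cite{Yuster} independently proved a similar result. Fox, Sauermann, and Wei~\cite{FSW} studied random Cayley graphs of abelian groups. Explicit examples were harder to find. Lidick\'y, Mattes, and Pfender~\cite{LMP} showed that $C_5$ narrowly fails to be one, and recently Kiem and Wei~\cite{KW} found fractalizers among the Paley graphs and other Cayley graphs. To our knowledge, no planar graph and no infinite family of bounded degree has been shown to have the property, apart from complete and empty graphs.

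In this paper we show that the higher-dimensional relatives of cycles supply many such graphs.

\begin{definition}\label{def:manifold}
A \emph{$0$-manifold graph} consists of two non-adjacent vertices. For $d\geq 1$, a \emph{$d$-manifold graph} is a non-empty connected graph in which the neighbourhood of every vertex induces a $(d-1)$-manifold graph.
\end{definition}

The 1-manifold graphs are the cycles of length at least 4. The 2-manifold graphs include all 4-connected maximal planar graphs. In general the definition covers the graph of every \emph{flag} triangulation of a closed connected $d$-manifold, meaning one in which every clique spans a simplex. For instance, every barycentric subdivision is flag. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $d\geq 2$ there exist $c>0$ and $k_0$ with the following property. Let $H$ be a $d$-manifold graph with $k\geq k_0$ vertices and maximum degree at most $k^c$. Then for every $n$, an $n$-vertex graph has the maximum number of induced copies of $H$ if, and only if, it is a balanced iterated blow-up of $H$. The maximum is $(n^k-n)/(k^k-k)$ when $n$ is a power of $k$, and the inducibility of $H$ is $k!/(k^k-k)$.
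\end{theorem}

No symmetry or pseudorandomness is assumed of $H$. Some restriction such as the degree bound is needed. Indeed, the bipyramid, which is a cycle joined to two non-adjacent vertices, is a 2-manifold graph. Blowing up these two vertices to a single independent set gives about twice as many copies as the general bound.

The theorem yields a planar counterpart of the results on almost all graphs.

\begin{corollary}\label{cor:planar}
The proportion of $k$-vertex 4-connected maximal planar graphs which are fractalizers tends to 1 as $k\to\infty$. In particular, there are at least $(27/4)^{k-o(k)}$ planar fractalizers on $k$ vertices.
\end{corollary}

Theorem~\ref{thm:main} excludes $d=1$, so we do not prove Conjecture~\ref{conj:PG} itself.

\subsection{Notation and outline of the paper}\label{sec:outline}

Fix $d\geq 2$ and $H$ as in Theorem~\ref{thm:main}, and let $\Delta=\lfloor k^c\rfloor$. We write $A\lesssim B$ if $A\leq \Delta^{C}B$ for some $C$ depending only on $d$. Finitely many such exponents occur, and $c$ is chosen so small that each factor $\Delta^C$ is at most $k^{1/1000}$. All asymptotics are as $k\to\infty$, uniformly in $n$.

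A \emph{copy} is a vertex set inducing a graph isomorphic to $H$. We write $i(G)$ for the number of copies in $G$, and $i(G,R)$ for the number containing a set or vertex $R$. An $n$-vertex graph is \emph{extremal} if it maximises $i(G)$. The \emph{link} of a vertex is the graph induced by its neighbourhood. For $U\subseteq V(H)$ we write $U_j$ for the set of vertices within distance $j$ of $U$. A \emph{module} is a set $M$ such that every vertex outside $M$ is adjacent to all or none of $M$. A graph is \emph{prime} if its only module with at least two vertices is the whole vertex set.

Section~\ref{sec:prelims} gives a counting inequality for copies through a fixed clique. In Section~\ref{sec:few} we use it to show that most of an extremal graph is close to a blow-up of $H$. Section~\ref{sec:clean} turns this approximate local structure into exact local structure. In Section~\ref{sec:main_proof} we show that one exact region forces the approximate structure everywhere, and finish the proof. Section~\ref{sec:further} discusses the limits of the method.

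\section{Preliminaries}\label{sec:prelims}

In a $d$-manifold graph, a clique of size $d+1$ is a \emph{facet} and a clique of size $d$ is a \emph{ridge}. For $j\leq d$, the common neighbourhood of a $j$-clique induces a $(d-j)$-manifold graph. Hence every clique lies in a facet, and every ridge has exactly two common neighbours, which we call its \emph{apexes}. A \emph{gallery} is a sequence of facets in which consecutive terms share a ridge. An \emph{outer facet} of a vertex $w$ consists of a ridge with apex $w$ together with its other apex.

\begin{lemma}\label{lem:structure}
The following hold for $H$, and \ref{s:gallery} holds in every dimension $d\geq 0$ for every $d$-manifold graph.
\begin{enumerate}[label=(\alph*)]
\item\label{s:gallery} Any two facets are joined by a gallery, and no proper induced subgraph is a $d$-manifold graph.
\item\label{s:detour} Any two outer facets of $w$ are joined by a gallery which avoids $w$ and stays within distance 2 of $w$. Any two facets avoiding $w$ are joined by a gallery avoiding $w$, and these facets cover $H-w$.
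\item\label{s:prime} The graph $H$ is prime, and so is $H-y$ for every vertex $y$.
\item\label{s:dist} For distinct vertices $u,v$, at least two vertices outside $\{u,v\}$ and within distance 3 of $u$ are adjacent to exactly one of $u$ and $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~\ref{s:gallery} is trivial for $d=0$. For $d\geq 1$, the facets containing a given vertex are joined by galleries, by induction applied to its link. The graph is connected and every edge lies in a facet, so the first statement follows. An induced $d$-manifold subgraph contains a facet and both apexes of each of its ridges, so it contains every facet.

For~\ref{s:detour}, let $\rho,\rho'$ be facets of the link of $w$ meeting in a set $\tau$ of size $d-1\geq 1$. The common neighbourhood of $\tau$ is a cycle through $w$. Deleting $w$ leaves a path, whose edges together with $\tau$ form a suitable gallery between the outer facets on $\rho$ and $\rho'$. Applying~\ref{s:gallery} to the link gives the first statement. The rest follows because a gallery enters and leaves the facets containing $w$ through outer facets, and every neighbour of $w$ is in an outer facet.

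For~\ref{s:prime}, let $M$ be a module of $H-y$ with $2\leq |M|\leq k-2$, and let $M'$ be the set of vertices of $H-y$ outside $M$ adjacent to $M$. By~\ref{s:detour}, $H-y$ is connected, so $M'\neq\emptyset$ and $|M|,|M'|\leq\Delta$. If a ridge avoiding $M\cup\{y\}$ has one apex in $M$, then it has both apexes in $M$. By~\ref{s:detour}, every facet avoiding $y$ therefore meets $M$. Hence $k-1=|M\cup M'|\leq 2\Delta$, a contradiction. A proper module of $H$ has at most $\Delta$ vertices, so it is also a proper module of some $H-y$.

Finally, by~\ref{s:prime} at least two vertices distinguish $u$ from $v$. They are within distance 3 of $u$ if $v$ is within distance 2 of $u$. Otherwise any two neighbours of $u$ will do.
\end{proof}

From now on $n\geq k$. Put
\[
q=\lfloor n/k\rfloor,\qquad \theta=1+1/q,\qquad P=q^k\theta^{n-qk},\qquad \psi(m)=(m-q)\log\theta-\log(m/q).
\]
Here $P$ is the product of the part sizes in a balanced blow-up, so an extremal graph has at least $P$ copies. We have $2\leq\theta^q\leq e$ and $m=q\theta^{m-q}e^{-\psi(m)}$. The convex function $\psi$ vanishes at $q$ and $q+1$, so it is non-negative on the positive integers. Also
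\begin{equation}\label{eq:psi}
\psi(m)\geq \tfrac12(1-m/q)^2\qquad\text{for } m\leq q.
\end{equation}

We count copies by revealing them one vertex at a time. For cycles this idea goes back to~\cite{PG}, and the weights below are like those in~\cite{KNV}. Let $G$ be any $n$-vertex graph, let $R$ be a set containing a $(d+1)$-clique, and let $\mathcal X$ be a family of copies containing $R$.

To \emph{explore} $X\in\mathcal X$, start by revealing $R$. A ridge of revealed vertices is \emph{open} if it has exactly one revealed common neighbour. By Lemma~\ref{lem:structure}\ref{s:gallery} there is an open ridge until all of $X$ is revealed. At each step a fixed \emph{rule}, which sees only the sequence revealed so far, selects an open ridge, and we reveal its second apex in $X$. The \emph{options} at this step are the vertices revealed next in the members of $\mathcal X$ having the same history as $X$.

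Let $m_j(X)$ be the number of options at step $j$, and let $\Psi(X)=\sum_j\psi(m_j(X))$. Let $r(X)$ be the number of vertices of $G$ which are never options in the exploration of $X$.

\begin{lemma}\label{lem:explore}
For every rule,
\begin{equation}\label{eq:explore}
\sum_{X\in\mathcal X}\theta^{r(X)}e^{\Psi(X)}\leq P\,(\theta^q/q)^{|R|}.
\end{equation}
Suppose instead that $Z^0,\dots,Z^d$ are disjoint sets, and that every member of $\mathcal X$ has exactly one vertex in each of them, these vertices forming a clique. Explore each member from this clique, and let $r'(X)$ count the vertices outside $\bigcup Z^j$ which are never options. Then
\begin{equation}\label{eq:sharp}
\sum_{X\in\mathcal X}\theta^{r'(X)}e^{\Psi(X)}\leq P.
\end{equation}
\end{lemma}
\begin{proof}
Choosing a uniformly random option at each step shows that $\sum_X\prod_j m_j(X)^{-1}\leq 1$. An option which is not chosen is a third common neighbour of the selected ridge, so it lies in no copy containing the revealed vertices. Hence the option sets for $X$ are pairwise disjoint, and $\sum_j m_j(X)=n-r(X)$. There are $k-|R|$ steps, so
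\[
\prod_j m_j(X)=P\,(\theta^q/q)^{|R|}\,\theta^{-r(X)}e^{-\Psi(X)}.
\]
This proves~\eqref{eq:explore}. For~\eqref{eq:sharp}, no vertex of any $Z^j$ is an option. Sum~\eqref{eq:explore} over the at most $\prod|Z^j|$ cliques and use $|Z^j|\leq q\theta^{|Z^j|-q}$.
\end{proof}

The freedom to choose the rule is our main tool. For a vertex $y$ of $G$, say that a rule \emph{avoids} $y$ if it selects a ridge not contained in $N(y)$ whenever it can.

\begin{lemma}\label{lem:avoid}
Explore $X$ by a rule avoiding $y$. Suppose that $z$ is an option at some step, and that $z$ and $y$ have the same neighbours among the vertices revealed so far. Then this is the last step, and $z$ has the same revealed neighbours as the last vertex of $X$.
\end{lemma}
\begin{proof}
Let $A$ be the revealed set, and let $X'$ be a copy containing $A\cup\{z\}$. The selected ridge lies in $N(z)$, so by the rule all open ridges do. Thus a facet of $X'$ which avoids $z$ and shares a ridge with a facet in $A$ itself lies in $A$. By Lemma~\ref{lem:structure}\ref{s:detour}, $A=X'-z$. The neighbourhood of $z$ in $A$ is now the union of the open ridges, and so is that of the last vertex of $X$.
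\end{proof}

For the rest of the paper $G$ is an extremal graph on $n\geq k$ vertices. The next lemma starts from the usual duplication argument.

\begin{lemma}\label{lem:basic}
Every vertex $y$ of $G$ has $i(G,y)\geq P/(4q)$ and degree at most $10\Delta q$. If $q\geq k^{1/4}$, then $i(G,y)\geq 0.99P/q$. Moreover, in any $n$-vertex graph of maximum degree $\lesssim q$, the number of copies which contain a given non-empty set $R$ and avoid a given set $Z$ is
\begin{equation}\label{eq:corr}
\lesssim P\,(e/q)^{|R|}\,2^{-|Z|/q}.
\end{equation}
\end{lemma}
\begin{proof}
For~\eqref{eq:corr}, fix a vertex of $R$. In each copy we can add to $R$ some $j\leq d$ neighbours of this vertex so that the resulting set contains a facet. There are $\lesssim q^j$ ways to do so, and~\eqref{eq:explore} applies to each.

Let $x$ be a vertex in the most copies, so $i(G,x)\geq P/(q+1)$. Replacing $y$ by a duplicate of $x$ cannot increase $i(G)$, so
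\begin{equation}\label{eq:dup}
i(G,y)\geq i(G,x)-i(G,\{x,y\}).
\end{equation}
Since $i(G,\{x,y\})\leq i(G,y)$, we get $i(G,y)\geq P/(4q)$.

Let $y$ have degree $Dq$. Apply~\eqref{eq:explore} to the copies in which $y$ has a given link, taking $R$ to consist of $y$ and this link. No neighbour of $y$ is an option, so
\[
i(G,y)\leq \frac{eP}{q}\,2^{-D}\sum_{j\leq\Delta}\frac{(eD)^j}{j!}\leq\frac{eP}{q}\,2^{-D}8^\Delta e^{eD/8}.
\]
Hence $D\leq 10\Delta$. Now~\eqref{eq:corr} gives $i(G,\{x,y\})\lesssim P/q^2$, and the bound for $q\geq k^{1/4}$ follows from~\eqref{eq:dup}.
\end{proof}

Put $L=150\Delta$. By~\eqref{eq:corr}, the number of copies containing at least $L$ neighbours of a given vertex is $\lesssim\binom{10\Delta q}{L}(e/q)^LP\leq 2^{-L}P$. So for a uniformly random copy $X$,
\begin{equation}\label{eq:heavy}
\mathbb E\,|\{y:|N(y)\cap X|\geq L\}|\leq q/k^{10}.
\end{equation}

\section{Extremal graphs contain a copy with few stray vertices}\label{sec:few}

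Let $X$ be a copy in $G$, and identify it with $H$. For $w\in X$, the \emph{class} $T_w$ consists of $w$ and the vertices outside $X$ which have the same neighbours as $w$ in $X-w$. The classes are disjoint by Lemma~\ref{lem:structure}\ref{s:dist}, and each has size at most $10\Delta q$. Write $T_U=\bigcup_{u\in U}T_u$.

A vertex in no class is \emph{stray}. A pair of vertices is \emph{faulty} if either
\begin{enumerate}[label=(\roman*)]
\item its ends lie in distinct classes $T_u$ and $T_w$, and its adjacency differs from that of $uw$, or
\item it is an edge between a class and a stray vertex.
\end{enumerate}
A vertex $w\in X$ is \emph{good} if $|T_w|\geq 0.99q$ and at most $k^{-1/2}q^2$ faulty pairs meet $T_w$. Otherwise it is \emph{bad}. Let $s(X)$ be the number of stray vertices. Expectations are over a uniformly random copy $X$.

\begin{lemma}\label{lem:faulty}
The expected number of faulty pairs is $\lesssim q\,\mathbb E s(X)$.
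\end{lemma}
\begin{proof}
The degree bound deals with pairs of type (ii). Let $x\in T_u$ and $y\in T_w$ form a pair of type (i). Then $X'=X-u+x$ is a copy, and the neighbourhoods of $y$ and $w$ in $X'-w$ differ exactly at $x$. By Lemma~\ref{lem:structure}\ref{s:dist}, $y$ is stray for $X'$.

Given $X'$ and $y$, there are $\lesssim 1$ choices for $w$, since it is adjacent to one of the at most $\Delta+2$ neighbours of $y$ in $X'$. Then $x$ is determined, and there are at most $10\Delta q$ choices for $u$.
\end{proof}

\begin{lemma}\label{lem:few}
Some copy has at most $k^{2/3}$ bad vertices.
\end{lemma}
\begin{proof}
Fix a facet $F$ of $H$. Call an ordering of $V(H)$ \emph{forcing} if it starts with $F$, and each later vertex $v$ is an apex of a ridge which, with its other apex, precedes $v$. Fix one such ordering and call it the \emph{base order}.

Given an ordered $(d+1)$-clique of $G$, consider all copies admitting an isomorphism from $H$ which sends $F$ to this clique. Any forcing order defines a rule which reveals each of these copies in that order. There are $\lesssim kq^{d+1}$ ordered cliques. Fix an identification of each copy with $H$, sum~\eqref{eq:explore} over the cliques, and apply Jensen's inequality. As $i(G)\geq P$ and $\log\theta\geq 1/(2q)$, every forcing order satisfies
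\begin{equation}\label{eq:jensen}
\mathbb E\left[\frac{r(X)}{2q}+\Psi(X)\right]\leq 2\log k.
\end{equation}

Let $I\subseteq V(H)\setminus F$ have pairwise distances at least 3. We modify the base order so that $I$ comes last. Go through the base order, listing each vertex outside $I$ which has not yet been listed. On reaching $w\in I$, some outer facet of $w$ has already been listed. Skip $w$, and use the galleries of Lemma~\ref{lem:structure}\ref{s:detour} to list the vertices of all its outer facets. This lists only vertices within distance 2 of $w$. At the very end, list $I$.

The new order is forcing. Indeed, a vertex whose ridge or opposite apex in the base order involves $w\in I$ lies in an outer facet of $w$, and so has been listed by the time it is reached.

Choose $I$ at random as follows. Select each vertex outside $F$ independently with probability $p=1/(2L\Delta^5)$, and then discard all selected vertices within distance 2 of another selected vertex.

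\begin{claim}\label{claim:waste}
If $y$ is stray for $X$ and has at most $L$ neighbours in $X$, then with probability at least $p/2$ it is never an option in the modified order.
\end{claim}
\begin{proof}
Let $S=N(y)\cap X$. Say that $S$ \emph{fits} at $v\notin F$ if $S$ and $N_H(v)$ contain the same vertices preceding $v$. This is necessary for $y$ to be an option at $v$. It requires $v\in S_1$, and it depends only on the relative order of the vertices in $S_2$. Note that $p|S_4|\leq 1/2$.

Suppose first that $S$ fits nowhere in the base order. With probability at least $1/2$ no vertex of $S_4$ is selected. The order on $S_2$ is then unchanged, so $S$ still fits nowhere.

Otherwise let $w$ be the first vertex at which $S$ fits in the base order, and let $\rho\subseteq S$ be the ridge used to reveal $w$. With probability at least $p/2$, the only selected vertex of $S_4$ is $w$, so $w\in I$. The vertices of $S_2$ which preceded $w$ still come first within $S_2$, in the same order, and $S$ fits at none of them. They include $\rho$ and its other apex. Any later vertex at which $S$ fits is therefore a new apex of $\rho$, so it is $w$. But all of $(S\cup N_H(w))\setminus\{w\}$ now precedes $w$. Fitting at $w$ would thus mean that $y\in T_w$, which is false.
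\end{proof}

Average~\eqref{eq:jensen} over $I$. By Claim~\ref{claim:waste} and~\eqref{eq:heavy}, we obtain $\mathbb Es(X)\lesssim q$. By Lemma~\ref{lem:faulty}, on average $\lesssim k^{1/2}$ classes meet more than $k^{-1/2}q^2$ faulty pairs.

It remains to count the small classes. In the base order, let $m_v$ be the number of options at $v\notin F$. These options include $T_v$, and $\sum_{v\notin F}(m_v-|T_v|)\leq s(X)+|T_F|$. If $|T_v|<0.99q$, then either $m_v-|T_v|\geq q/200$ or $m_v\leq 0.995q$. By~\eqref{eq:psi} and~\eqref{eq:jensen}, the expected number of such $v$ is $\lesssim 1$. This proves Lemma~\ref{lem:few}.
\end{proof}

\section{Extremal graphs are exact blow-ups near good vertices}\label{sec:clean}

Fix a copy $X$, identified with $H$, which has at most $k^{2/3}$ bad vertices. Classes and faulty pairs now always refer to $X$. For $y\in V(G)$ and $w\in X$, let
\[
D_w(y)=\big(N(y)\,\triangle\, T_{N_H(w)}\big)\setminus T_w.
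\]
If $y\in T_w$, this is the set of vertices forming a faulty pair with $y$. Define
\[
V_w=\begin{cases}T_w,&\text{if } q<k^{1/4},\\ \{y:|D_w(y)|\leq q/10\},&\text{if } q\geq k^{1/4}.\end{cases}
\]
Suppose that all vertices within distance 3 of $w$ are good. Then $|V_w|\geq q/2$, and by Lemma~\ref{lem:structure}\ref{s:dist}, $V_w$ is disjoint from every other $V_{w'}$.

We will twice use the following observation. Deleting $\lesssim k^{2/3}$ vertices from $H$ leaves $\lesssim k^{2/3}$ components, one of which therefore has at least $\Delta^2$ vertices.

Correcting single pairs of vertices is a standard last step in stability proofs (see, for example,~\cite{BHLP}). The point of the next lemma is that this can be done locally, while other parts of $G$ are still unknown.

\begin{lemma}\label{lem:clean}
Let $B\subseteq X$ be connected with $\Delta\leq |B|\leq\Delta^4$, and suppose that every vertex of $B_8$ is good. Then for all $w\in B$ and $x\in V_w$,
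\[
N(x)\setminus V_w=\bigcup_{u\in N_H(w)}V_u.
\]
\end{lemma}
\begin{proof}
If $q<k^{1/4}$, then no faulty pair meets the class of a good vertex, and we are done. So assume that $q\geq k^{1/4}$.

Fix a vertex $y$ of $G$. While discussing $y$ we remove it from its class, if it has one. A \emph{variant} of $G$ is obtained by changing some pairs containing $y$ so that $y$ still has degree $\lesssim q$. The bound~\eqref{eq:corr} holds in every variant $G'$, and $i(G',y)\leq i(G,y)$ because $G$ is extremal.

Let $U$ be a set of $\lesssim 1$ good vertices. A set $A$ is \emph{tame on} $U$ if
\begin{itemize}
\item $A$ contains no faulty pair meeting $T_U$,
\item at most $k^{-1/4}q$ vertices of $T_U$ form a faulty pair with a vertex of $A$, and
\item $A$ is not contained in a single class.
\end{itemize}
For $|R|\leq 2$, the number of copies $Y\supseteq R$ for which $Y\setminus R$ is not tame on $U$ is
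\begin{equation}\label{eq:tame}
\lesssim k^{-1/4}P/q^{|R|}.
\end{equation}
For the first two conditions this follows by summing~\eqref{eq:corr} over the $\lesssim k^{-1/2}q^2$ faulty pairs meeting $T_U$, with Markov's inequality for the second. For the third, use $\binom{10\Delta q}{j}\leq (q/2)^j$ for $j\geq k-2$.

Let $Y$ be a copy, which may or may not contain $y$, with $Y-y$ tame on $U$. For $u\in U$ the set $Y\cap T_u$ is a proper module of $Y-y$, so it has at most one vertex by Lemma~\ref{lem:structure}\ref{s:prime}. We call $u$ \emph{occupied} by this vertex, or \emph{empty}, accordingly. The neighbours in $Y-y$ of the occupant of $u$ are exactly the vertices of $Y$ in $T_{N_H(u)}$. Applying Lemma~\ref{lem:structure}\ref{s:gallery} to links gives the following.
\begin{enumerate}
\item[$(*)$] If $u$ and its neighbours lie in $U$, and $u$ has an occupant whose link in $Y$ does not contain $y$, then every neighbour of $u$ is occupied.
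\end{enumerate}
Call a copy $Y\ni y$ \emph{regular} if $Y-y$ is tame on $B_8$ and at most one vertex of $B_6$ is empty.

\begin{claim}\label{claim:irregular}
In any variant, at most $0.4P/q$ copies containing $y$ are not regular.
\end{claim}
\begin{proof}
Mark the vertices of $B_6$, the bad vertices, and those $u$ for which $y$ has more than $k^{-1/4}q$ neighbours in $T_u$. This marks $\lesssim k^{2/3}$ vertices. So there is a connected set $C$ of size $\Delta$ such that $C_1$ has no marked vertex. Let $F$ be a facet meeting $C$.

Discard the copies $Y\ni y$ for which $Y-y$ is not tame on $B_8\cup C_1$, those which avoid $T_C$, and those containing a neighbour of $y$ in $T_{C_1}$. By~\eqref{eq:corr} and~\eqref{eq:tame} we have discarded $o(P/q)$ copies. Let $\mathcal Y$ consist of the remaining copies containing $y$ which are not regular. By $(*)$, each of them occupies all of $F$. So we may apply~\eqref{eq:sharp} to $\mathcal Y$, using the classes of $F$ and a rule avoiding $y$. By Lemma~\ref{lem:avoid}, $y$ is revealed last, and it is the only option at that step. Hence $e^{\Psi(Y)}\geq e^{\psi(1)}\geq q/e$.

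Let $u\in B_6$ be empty in $Y\in\mathcal Y$, and let $z\in T_u$ form no faulty pair with a vertex of $Y-y$. Suppose that $z$ is an option at a step before the last. The selected ridge then consists of the occupants of a ridge $\rho$ of $H$ with apex $u$. Both of its apexes in $Y$ lie in $Y-y$, so they occupy the two apexes of $\rho$. This is impossible, as $u$ is empty.

There are at least two empty vertices in $B_6$, so $r'(Y)\geq 1.97q$. Therefore $|\mathcal Y|\leq e\theta^{-1.97q}P/q\leq 0.39P/q$.
\end{proof}

\begin{claim}\label{claim:regular}
If $Y$ is regular, then there is $v\in X$ such that every $u\in B_5\setminus\{v\}$ is occupied, and its occupant is adjacent to $y$ if and only if $uv\in E(H)$.
\end{claim}
\begin{proof}
Let $v$ be the empty vertex of $B_6$, or any vertex outside $B_6$ if there is none. Suppose that the occupant of $u\in B_5$ is adjacent to $y$. It lies in a ridge of $Y$ with apex $y$, which occupies a ridge $\rho\ni u$ of $H$. The apexes of $\rho$ lie in $B_6$ and cannot both be occupied. So one of them is $v$, and $uv\in E(H)$.

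Conversely, suppose that $uv\in E(H)$, and take a ridge $\rho\ni u$ with apex $v$. The occupants of $\rho$ have at most one common neighbour in $Y-y$, so $y$ is one of their apexes.
\end{proof}

\begin{claim}\label{claim:dichotomy}
One of the following holds in $G$.
\begin{enumerate}[label=(\roman*)]
\item There is $v\in B_2$ with $|D_v(y)\cap T_{B_5}|\lesssim k^{-1/8}q$.
\item $|N(y)\cap T_{B_1}|\lesssim k^{-1/8}q$.
\end{enumerate}
\end{claim}
\begin{proof}
We round the neighbourhood of $y$ at random. Choose $a_u\in T_u$ uniformly and independently for $u\in B_5$, and let $\xi=\{u:a_u\in N(y)\}$. Let $G_\xi$ be the variant in which the neighbourhood of $y$ within $T_{B_5}$ is $T_\xi$, and is otherwise as in $G$.

Let $Y\ni y$ be a copy in $G$ with $Y-y$ tame on $B_5$. Let $O\subseteq B_5$ be its occupied set, and let $M=\prod_{u\in O}|T_u|$. With probability $1/M$, each $u\in O$ is occupied by $a_u$. In that event, replace the occupants of $O$ by arbitrary members of their classes. All but a proportion $\lesssim k^{-1/4}$ of the $M$ choices introduce no faulty pair avoiding $y$, and so give copies in $G_\xi$. Given the $a_u$, each new copy determines $Y$. Hence, by~\eqref{eq:tame} and Lemma~\ref{lem:basic},
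\[
i(G,y)-\mathbb E\, i(G_\xi,y)\lesssim k^{-1/4}\,i(G,y).
\]

For $v\in X$, let $E_v$ be the event that $\xi\setminus\{v\}=N_H(v)\cap B_5$. If no $E_v$ occurs, then $G_\xi$ has no regular copy by Claim~\ref{claim:regular}. In that case $i(G_\xi,y)\leq i(G,y)/2$ by Claim~\ref{claim:irregular}. Since $i(G_\xi,y)\leq i(G,y)$ always, the probability that no $E_v$ occurs is $\lesssim k^{-1/4}$.

Suppose that $\mathbb P(E_v)\geq k^{-1/8}$ for some $v\in B_2$. For $u\in B_5\setminus\{v\}$, let $\varepsilon_u=\mathbb P(a_u\in D_v(y))$. The probability that exactly one $a_u$ lies in $D_v(y)$ is at least $\mathbb P(E_v)\sum_u\varepsilon_u$. When this happens, no $E_{v'}$ occurs, by Lemma~\ref{lem:structure}\ref{s:dist}. So $\sum_u\varepsilon_u\lesssim k^{-1/8}$, which gives (i).

Otherwise, note that if $\xi$ meets $B_1$, then no $E_v$ with $v\notin B_2$ occurs. So $\xi$ meets $B_1$ with probability $\lesssim k^{-1/8}$, which gives (ii).
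\end{proof}

Fix a case of Claim~\ref{claim:dichotomy} which holds, and call the $\lesssim k^{-1/8}q$ vertices counted in it \emph{exceptional}.

\begin{claim}\label{claim:far}
In case (i), $|D_v(y)|\leq 2k^{-1/9}q$.
\end{claim}
\begin{proof}
Let $A=N(y)\setminus T_{B_5}$. It suffices to show that $|A|<k^{-1/9}q$. Let $G'$ be the variant obtained by deleting the edges from $y$ to $A$.

All but $\lesssim k^{-1/8}P/q$ copies $Y\ni y$ in $G$ meet $T_{B_5}$, contain no exceptional vertex, and have $Y-y$ tame on $B_8$. In such a copy $y$ has a neighbour in $T_{B_5}$. Otherwise $(*)$ would show that the neighbours of $v$ are occupied, and their occupants are adjacent to $y$.

Let $T'=T_v\cup T_{N_H(v)}$. Every neighbour of $y$ in $Y\cap T_{B_5}$ lies in $T'$, and every neighbour in $Y-y$ of a vertex of $Y\cap T'$ lies in $T_{B_4}$. The link of $y$ in $Y$ is connected, so it lies in $T'$. Thus $Y$ avoids $A$ and is still a copy in $G'$. As $i(G',y)\leq i(G,y)$, only $\lesssim k^{-1/8}P/q$ copies in $G'$ contain $y$ and meet $A$.

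On the other hand, by~\eqref{eq:corr}, \eqref{eq:tame}, and $(*)$, all but $\lesssim k^{-1/8}P$ copies in $G$ avoid $y$ and the exceptional vertices, are tame on $B_8$, and occupy all of $B_5$. In such a copy, replacing the occupant of $v$ by $y$ gives a copy in $G'$. Each copy in $G'$ arises at most $|T_v|\lesssim q$ times. Hence $\lesssim k^{-1/8}P$ copies in $G$ meet $A$.

However, by Lemma~\ref{lem:basic} and inclusion--exclusion, any set of $\lceil k^{-1/9}q\rceil$ vertices meets at least $k^{-1/9}P/2$ copies. The claim follows.
\end{proof}

Since $y$ was arbitrary, we have shown the following. For $u\in B_1$, a vertex lies in $V_u$ if and only if it satisfies case (i) with $v=u$, and it then obeys the bound in Claim~\ref{claim:far}.

Now let $w\in B$, $x\in V_w$, and $y\notin V_w$. Say that the \emph{correct} relation is adjacency if $y\in V_u$ for some $u\in N_H(w)$, and non-adjacency otherwise. Let $G^+$ be the variant in which $y$ has the correct relation to all of $T_w$, and $G^-$ the one in which it has the incorrect relation to all of $T_w$.

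Consider a regular copy in $G^+$ or $G^-$ with no exceptional vertex, and let $v'$ be given by Claim~\ref{claim:regular}. In case (i) we have $v'=v$. Otherwise some vertex of $B_5$ other than $w$ would distinguish $v$ from $v'$, and its occupant would be exceptional. In case (ii), $v'$ is neither $w$ nor a neighbour of $w$. Otherwise some neighbour of $w$ would be adjacent to $v'$, and its occupant would be exceptional. In both cases $w$ is occupied, and its occupant has the correct relation to $y$. No such copy can exist in $G^-$, so by Claim~\ref{claim:irregular},
\begin{equation}\label{eq:minus}
i(G^-,y)\leq 0.41P/q.
\end{equation}
The graph $G^+$ differs from $G$ in $\lesssim k^{-1/8}q$ pairs, so $i(G^+,y)\geq 0.98P/q$. Hence $G^+$ has at least $0.57P/q$ regular copies in which $w$ is occupied.

Let $b^+$ and $b^-$ count the copies containing $x$ and $y$ when the single pair $xy$ of $G$ is given the correct and the incorrect relation respectively. Let $D=D_w(x)\setminus\{x,y\}$, so $|D|\lesssim k^{-1/9}q$.

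All but $o(P/q)$ of the regular copies just found in $G^+$ avoid $D\cup\{x\}$. Replacing the occupant of $w$ by $x$ turns these into copies counted by $b^+$. Thus $b^+|T_w|\geq 0.56P/q$.

All but $\lesssim k^{-1/9}P/q^2$ of the copies $Y$ counted by $b^-$ avoid $D$ and have $Y\setminus\{x,y\}$ tame on $\{w\}$. For these, $\{x\}\cup(Y\cap T_w)$ is a proper module of $Y-y$, so it equals $\{x\}$. We may then replace $x$ by any of $(1-o(1))|T_w|$ vertices of $T_w$, and we obtain distinct copies in $G^-$. By~\eqref{eq:minus}, $b^-|T_w|\leq 0.42P/q$.

Therefore $b^+>b^-$. Since $G$ is extremal, the pair $xy$ has the correct relation. This proves Lemma~\ref{lem:clean}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main_proof}

We first use one exact region to remove all the bad vertices.

\begin{lemma}\label{lem:allgood}
Some copy has at most $q/k$ stray vertices, at most $q^2/k$ faulty pairs, and no bad vertices.
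\end{lemma}
\begin{proof}
Take the copy given by Lemma~\ref{lem:few}. It has a connected set $C$ of size $\Delta^2$ such that every vertex of $C_9$ is good. Apply Lemma~\ref{lem:clean} with $B=C_1$. The sets $V_w$ with $w\in C_1$ are then modules of $G$, of sizes between $q/2$ and $10\Delta q$.

As $H$ is prime, a copy either lies inside one of these sets or meets each of them at most once. In the second case, if it meets $V_w$ with $w\in C$, then by Lemma~\ref{lem:structure}\ref{s:gallery} applied to links it meets $V_u$ for all $u\in N_H(w)$.

Fix a facet $F$ meeting $C$, and let $\mathcal X$ be the family of copies with exactly one vertex in each $V_w$, $w\in F$. Every other copy lies inside a single $V_w$ or avoids $\bigcup_{w\in C}V_w$. Put $\delta=2^{-\Delta^2/3}$. By~\eqref{eq:corr}, at most $\delta P$ copies lie outside $\mathcal X$. In particular $|\mathcal X|\geq(1-\delta)P$, so~\eqref{eq:sharp} is almost tight for every rule.

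For $X\in\mathcal X$ and $S\subseteq X$, let $\nu(X,S)$ be the number of stray vertices for $X$ whose neighbourhood in $X$ is $S$. No such vertex lies in a set $V_w$ with $w\in F$. Fix a vertex $y$, and apply~\eqref{eq:sharp} with a rule avoiding $y$. If $y$ is stray for $X$, then by Lemma~\ref{lem:avoid} no stray vertex with the same neighbours in $X$ as $y$ is ever an option. Since $\theta^\nu\geq 1+\nu/q$, this gives
\[
\sum_{X\in\mathcal X:\ y\text{ stray}}\nu(X,N(y)\cap X)\leq q(P-|\mathcal X|)\leq \delta qP.
\]
Summing over $y$, we obtain $\sum_{X\in\mathcal X}\sum_S\nu(X,S)^2\leq \delta nqP$.

Each copy has at most $k^{L+1}$ subsets of size at most $L$, and $\delta k^{L+1}\leq k^{-30}$. The Cauchy--Schwarz inequality therefore shows that these subsets contribute at most $q/k^{10}$ to $\mathbb Es(X)$. So do the larger subsets, by~\eqref{eq:heavy}, and the copies outside $\mathcal X$ contribute at most $\delta n$. Hence $\mathbb Es(X)\leq q/k^5$. By Lemma~\ref{lem:faulty}, some copy has at most $q/k$ stray vertices and at most $q^2/k$ faulty pairs.

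Let $T_w$ be the classes of this copy. By~\eqref{eq:corr}, all but $o(P)$ copies contain no stray vertex and no faulty pair, and do not lie in one class. Since $H$ is prime, these copies have one vertex in each class. Thus
\[
(1-o(1))P\leq\prod_w|T_w|\leq P\exp\Big(-\sum_w\psi(|T_w|)\Big).
\]
By~\eqref{eq:psi} every class has size at least $0.99q$, so no vertex is bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is nothing to prove for $n<k$, so let $n\geq k$ and let $G$ be extremal. Define the sets $V_w$ from the copy in Lemma~\ref{lem:allgood}. They are disjoint, and Lemma~\ref{lem:clean} applies to every $w$. So they form a blow-up of $H$ with part sizes between $q/2$ and $10\Delta q$, and no edge joins them to the rest of $G$.

A vertex in the rest of $G$ is stray or lies in more than $q/10$ faulty pairs, so there are at most $q$ such vertices. Any one of them would lie in at most $q^{k-1}/(k-1)!<P/(4q)$ copies, contrary to Lemma~\ref{lem:basic}. Hence $G$ is a blow-up of $H$. As $H$ is prime, every blow-up satisfies
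\begin{equation}\label{eq:recursion}
i(G)=\prod_w|V_w|+\sum_w i(G[V_w]).
\end{equation}
In particular each $G[V_w]$ is extremal.

Suppose that two parts have sizes $a$ and $b\geq a+2$. Let $p_m$ be the maximum induced density of $H$ in an $m$-vertex graph, with $p_m=1$ for $m<k$. This is non-increasing in $m$ by averaging. Delete from the larger part a vertex in the fewest internal copies, and duplicate in the smaller part a vertex in the most. The sum in~\eqref{eq:recursion} decreases by at most
\[
p_b\binom{b-1}{k-1}-p_a\binom{a-1}{k-1}\leq\binom{b-1}{k-1}-\binom{a-1}{k-1}\leq (b-a)\frac{(10\Delta q)^{k-2}}{(k-2)!}.
\]
The product increases by at least $(b-a-1)(q/2)^{k-2}$, which is larger. This contradiction shows that the parts are balanced.

By induction on $n$, $G$ is a balanced iterated blow-up. By~\eqref{eq:recursion}, all balanced iterated blow-ups on $n$ vertices have the same number of copies, so they are all extremal. Solving the recursion when $n$ is a power of $k$ gives $(n^k-n)/(k^k-k)$, and the value of the inducibility follows.
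\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:planar}]
Let $t_k$ be the number of 4-connected triangulations of the sphere with $k$ vertices, rooted at a directed edge. Tutte~\cite{Tutte} showed that $t_k=\Theta(k^{-5/2}(27/4)^k)$. Each graph gives at most $12k$ rooted triangulations. So it suffices to show that $o(t_k/k)$ rooted triangulations have a root edge $vp_1$ for which $v$ has degree greater than $k^c$.

Fix $m\geq 4$ with $c(m-1)>1$. Given such a triangulation, choose $m-1$ further neighbours $p_2,\dots,p_m$ of $v$, in cyclic order. Replace $v$ by a wheel with centre $h$ and rim $h_1\dots h_m$. Join $h_j$ to the vertices on the arc of the old link from $p_j$ to $p_{j+1}$, and root the result at $hh_1$.

Every link is still an induced cycle of length at least 4, so the result is a 4-connected triangulation on $k+m$ vertices. It determines the chosen neighbours, and contracting the wheel recovers the original. The number to be bounded is therefore at most $t_{k+m}/\binom{\lfloor k^c\rfloor}{m-1}=o(t_k/k)$.
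\end{proof}

\section{Cycles and larger degrees}\label{sec:further}

The proof of Theorem~\ref{thm:main} had three stages:
\begin{enumerate}
\item By postponing a random set of vertices, we found a copy whose classes describe most of an extremal graph.
\item We made this description exact on one large region.
\item Exploring from that region by a rule avoiding $y$, for each vertex $y$ in turn, we extended the description to the whole graph.
\end{enumerate}

The first stage is where $d\geq 2$ matters most. In dimension two and above, the exploration can pass around many postponed vertices at once. On a cycle, two postponed vertices already cut it off. Lemma~\ref{lem:explore} remains valid for cycles, but the proof of Lemma~\ref{lem:few} does not.

Lemmas~\ref{lem:explore} and~\ref{lem:avoid} do not use the degree bound. Summing~\eqref{eq:explore} over all cliques shows that every $d$-manifold graph on $k$ vertices has inducibility $O(k^{d+1})\,k!/k^k$. We expect that, for large $k$, modules are the only obstruction to an exact result.

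\begin{conjecture}
For every $d\geq 2$, every sufficiently large prime $d$-manifold graph is a fractalizer.
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{BHLP} J. Balogh, P. Hu, B. Lidick\'y, and F. Pfender. Maximum density of induced 5-cycle is achieved by an iterated blow-up of 5-cycle. \emph{European J. Combin.} 52 (2016), 47--58.
\bibitem{FHL} J. Fox, H. Huang, and C. Lee. A solution to the inducibility problem for almost all graphs. Manuscript.
\bibitem{FSW} J. Fox, L. Sauermann, and F. Wei. On the inducibility problem for random Cayley graphs of abelian groups with a few deleted vertices. \emph{Random Structures Algorithms} 59 (2021), 554--615.
\bibitem{HT} D. Hefetz and M. Tyomkyn. On the inducibility of cycles. \emph{J. Combin. Theory Ser. B} 133 (2018), 243--258.
\bibitem{KW} A. Kiem and F. Wei. Explicit fractalizers: prime-order Paley graphs and other Cayley graphs. arXiv:2609.33526.
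\bibitem{KNV} D. Kr\'al', S. Norin, and J. Volec. A bound on the inducibility of cycles. \emph{J. Combin. Theory Ser. A} 161 (2019), 359--363.
\bibitem{LMP} B. Lidick\'y, C. Mattes, and F. Pfender. $C_5$ is almost a fractalizer. arXiv:2102.06773.
\bibitem{PG} N. Pippenger and M. C. Golumbic. The inducibility of graphs. \emph{J. Combin. Theory Ser. B} 19 (1975), 189--203.
\bibitem{Savery} M. Savery. Planar graphs with the maximum number of induced 6-cycles. arXiv:2110.07319.
\bibitem{Tutte} W. T. Tutte. A census of planar triangulations. \emph{Canad. J. Math.} 14 (1962), 21--38.
\bibitem{Yuster} R. Yuster. On the exact maximum induced density of almost all graphs and their inducibility. \emph{J. Combin. Theory Ser. B} 136 (2019), 81--109.
\end{thebibliography}

\end{document}
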